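\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\operatorname{mmse}}

\title{Entropy Jumps for Stationary Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the equality cases of the entropy power inequality, and the limit in the entropic central limit theorem, for entropy rates of stationary random fields with finite variance. No symmetry, mixing, log-concavity or spectral gap is assumed. Equality holds precisely for Gaussian fields with proportional spectra, perturbed by fields of zero Kolmogorov--Sinai entropy. The entropy rate of normalized sums, once finite, converges to the Szeg\H{o} integral of the part of the field orthogonal to its Pinsker $\sigma$-algebra. We prove corresponding limit theorems for Fisher information and Ornstein's distance. The main tool is a sharp strengthening of the Blachman--Stam inequality, in which noise variances add in quadrature. As an application, we find all stationary extremizers of the Gaussian logarithmic Sobolev inequality.
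\end{abstract}

\section{Introduction}

Let $X=(X_u)_{u\in\ZZ^k}$ be a centered stationary random field with values in $\RR^d$ and $\EE|X_0|^2<\infty$. Its entropy rate and entropy power are
\begin{align}
\bar h(X)=\lim_{\Lambda}\frac{h(X_\Lambda)}{|\Lambda|}\in[-\infty,\infty),\qquad N(X)=\frac{1}{2\pi e}e^{2\bar h(X)/d},
\end{align}
where $h$ is differential entropy and $\Lambda$ runs over growing cubes. A Gaussian field with spectral density $f$ has entropy rate
\begin{align}
\Sz(f):=\frac12\int_{\mathbb{T}^k}\log\det(2\pi e f).
\end{align}
Let $Z_n=n^{-1/2}(X^{(1)}+\dots+X^{(n)})$ be the normalized sum of $n$ independent, identically distributed (IID) copies of $X$. Let $\Pi$ be the Pinsker $\sigma$-algebra, which is the largest factor of zero Kolmogorov--Sinai entropy, and put
\begin{align}
X^\circ=X-\EE[X|\Pi].
\end{align}
The field $X^\circ$ always has a spectral density, which we call $f^\circ$.

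In brief, we prove that whenever $\bar h(X)>-\infty$,
\begin{align}
\bar h(Z_2)=\bar h(X)\iff X^\circ\text{ is Gaussian},\qquad\text{and}\qquad \lim_{n\to\infty}\bar h(Z_n)=\Sz(f^\circ).\label{informal}
\end{align}
Section \ref{sec:main} contains the full statements, including unequal summands, Fisher information and fields without densities. The $\sigma$-algebra $\Pi$ is trivial for fields of completely positive entropy. These include all factors of IID fields and all finite-valued fields with trivial tail. For them, \eqref{informal} takes the same form as in finite dimension. In general it does not: there are smooth uncorrelated processes, far from Gaussian, whose entropy rate never moves.

Shannon \cite{shannon} stated the entropy power inequality
\begin{align}
N(X+Y)\ge N(X)+N(Y)\label{epi}
\end{align}
for independent stationary signals, with entropy measured per degree of freedom. It follows by a passage to the limit from the finite-dimensional inequality of Stam and Blachman \cite{stam,blachman}. The equality cases do not follow in this way, because equality in \eqref{epi} only says that the deficit in a cube is $o(|\Lambda|)$. Identifying them is a stability problem in which both the dimension and the deficit may diverge. Likewise, Barron's entropic central limit theorem \cite{barron} lets $n\to\infty$ in a fixed cube, whereas \eqref{informal} takes the limits in the opposite order.

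Carlen and Soffer \cite{cs} bounded the entropy jump from below by a compactness argument in fixed dimension. El Fartass, Gavalakis and Kontoyiannis \cite{egk} recently proved qualitative stability in total variation without moment assumptions, also in fixed dimension. Quantitative bounds are known under a spectral gap on the line \cite{bbn,jb}, and under log-concavity hypotheses in higher dimension \cite{bn,cfp,em}. A Poincar\'e inequality gives a dimension-free entropic central limit theorem \cite{dimfree}; see also \cite{emz}. For a stationary field, however, a Poincar\'e constant uniform over cubes already forces exponential moments and a bounded spectral density.

Our starting point is the paper of Courtade \cite{courtade}, who replaced such hypotheses by radial symmetry and mild regularity, and obtained bounds that remain meaningful in high dimension. By Schoenberg's theorem, the only fields that are radially symmetric in every cube are scale mixtures of white noise. We ask what happens for all the others. Some obstruction must appear, since well-separated Gaussian mixtures have small entropy jumps \cite{cfp}. The content of \eqref{informal} is that, in infinite volume, the obstruction is exactly $\EE[X|\Pi]$.

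The Pinsker $\sigma$-algebra has appeared in related problems. Furstenberg \cite{furst} studied error-free filtering by means of disjointness. Pinsker and Prelov \cite{pp} showed that a weak signal of completely positive entropy has, to first order, the same information rate in Gaussian noise as a Gaussian signal. Our Proposition \ref{prop:pinsker} is a version of these ideas. Bj\"orklund \cite{bjorklund} relates completely positive entropy to Fourier central limit theorems. On the circle, Lindenstrauss, Meiri and Peres \cite{lmp} determined the limiting entropy of convolution powers of invariant measures, and \eqref{informal} may be viewed as a real-valued counterpart. The dependent limit theorems of \cite{cs,johnson} address a different question, namely sums over the sites of one field.

Our proof follows the usual route from Fisher information to entropy. The new ingredient concerns the Fisher information matrix $\mathbf J$ of a noisy vector, through the effective covariance
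\begin{align}
\phi_s^X=\mathbf J(X+\sqrt s\,G)^{-1}-s\,\mathrm I,\qquad G\sim N(0,\mathrm I),
\end{align}
which increases with $s$. The Blachman--Stam inequality says that $\phi^{X+Y}_{a+b}\succeq\phi^X_a+\phi^Y_b$. We show that less noise suffices on the left:
\begin{align}
\phi^{X+Y}_{\sqrt{a^2+b^2}}\succeq\phi^X_a+\phi^Y_b .\label{quad}
\end{align}
Consequently, $Z_n$ observed at noise level $s$ is controlled by $X$ observed at noise level $\sqrt n\,s$. For stationary fields, \eqref{quad} holds at each frequency, and the limit of large noise is governed by $\Pi$.

\subsection*{Organization}
Section \ref{sec:notation} fixes notation and records three propositions, which are proved in the appendix. Section \ref{sec:main} proves \eqref{quad} and the main theorems. Section \ref{sec:lsi} treats the logarithmic Sobolev inequality.

\section{Notation and Definitions}\label{sec:notation}

An integral without limits is taken against Haar probability measure on $\mathbb T^k$, and relations between functions on $\mathbb T^k$ hold almost everywhere. The semidefinite order is written $\preceq$, and scalars are identified with multiples of the identity matrix. We write $H$ for discrete entropy, $I(\cdot\,;\cdot)$ for mutual information and $J=\tr\mathbf J$ for Fisher information. We set $h=-\infty$ in the absence of a density.

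A \emph{system} is a standard probability space with a measure-preserving action $T$ of $\ZZ^k$, not necessarily ergodic. A \emph{field} on it is a family $X_u=X_0\circ T^u$, where $X_0$ is centered and square integrable. We write $f$ for the density of the absolutely continuous part of its matrix spectral measure. We say that $X$ \emph{has a spectral density} if there is no singular part. Throughout, $G$ has IID standard Gaussian coordinates and is independent of everything previously introduced.

For a finite partition $P$, let $P^\Lambda=\bigvee_{u\in\Lambda}T^{-u}P$.

\begin{definition}
The Pinsker $\sigma$-algebra $\Pi$ is the largest $\sigma$-algebra all of whose finite partitions satisfy $H(P^\Lambda)=o(|\Lambda|)$. A field has zero entropy if it is $\Pi$-measurable.
\end{definition}

It is standard that $\Pi$ exists and is invariant \cite{kl}. The fields $X^\circ$ and $\EE[X|\Pi]$ are uncorrelated, so their spectral measures add up to that of $X$.

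Let $X$ be a random element of $\RR^{\mathcal I}$ with $\mathcal I$ countable, and put $Y=X+\sqrt s\,G$ with $s>0$. For $\xi\in\ell^2(\mathcal I)$, write $G(\xi)=\sum_v\xi_vG_v$. Define the \emph{score} $\rho$ and the \emph{Fisher operator} $\mathbf J_s$ by
\begin{align}
\rho(\xi)=s^{-1/2}\,\EE[G(\xi)|Y],\qquad \langle\xi,\mathbf J_s\eta\rangle=\EE[\rho(\xi)\rho(\eta)].
\end{align}
Then $0\preceq\mathbf J_s\preceq1/s$, and every square-integrable function $F$ of $Y$ satisfies
\begin{align}
\EE[F\rho(\xi)]=s^{-1/2}\,\EE[F\,G(\xi)].\label{ibp}
\end{align}
For finite $\mathcal I$, we have $\rho=-\nabla\log p_Y(Y)$ and $\mathbf J_s=\mathbf J(Y)$. For a field, $\mathbf J_s$ is a convolution operator. Its symbol $j_s$ is the spectral density of the score.

\begin{definition}
The effective spectrum of a field $X$ at noise level $s$ is $\phi_s^X=j_s^{-1}-s$. We also put
\[
\bar J_s(X)=\int\tr j_s,\qquad \bar J(X)=\sup_{s>0}\bar J_s(X).
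\]
\end{definition}

Note the scaling rule $\phi^{\lambda X}_{\lambda^2s}=\lambda^2\phi_s^X$. The first proposition gives the Cram\'er--Rao inequality and de Bruijn's identity in infinite volume.

\begin{proposition}\label{prop:basic}
The matrix $j_s$ is invertible and $0\preceq\phi_s^X\preceq f$. If $X$ is Gaussian with a spectral density, then $\phi_s^X=f$. Moreover, $\bar J(X)=\lim_\Lambda|\Lambda|^{-1}J(X_\Lambda)$, and
\begin{align}
\bar h(X)=\frac d2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac d{1+s}-\bar J_s(X)\Big)ds.\label{debruijn}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:pinsker}
Let $X$ be a field.
\begin{enumerate}
\item[(i)] For almost every $s$, the scores of $Y=X+\sqrt s\,G$ and of $X^\circ+\sqrt s\,G$ both equal $s^{-1/2}\EE[G|Y,\Pi]$. Hence $\phi_s^X=\phi_s^{X^\circ}$ for such $s$, and $\bar h(X)=\bar h(X^\circ)$.
\item[(ii)] The field $X^\circ$ has a spectral density $f^\circ$, and $\phi_s^X$ increases to $f^\circ$ as $s\to\infty$.
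\item[(iii)] The field $X^\circ$ is a function of $X$, determined by the law of $X$ and not by the underlying system.
\end{enumerate}
\end{proposition}

By (iii), $Z_n^\circ$ is the normalized sum of IID copies of $X^\circ$, and so has spectral density $f^\circ$. By (ii) and Proposition \ref{prop:basic}, a Gaussian field $\Gamma$ with a spectral density satisfies $\Gamma^\circ=\Gamma$.

Since $\log x=\int_0^\infty(\frac1{1+s}-\frac1{x+s})\,ds$, we also have $\bar h(X)\le\Sz(f^\circ)$. When $\bar h(X)>-\infty$, the difference is finite and equals
\begin{align}
\Sz(f^\circ)-\bar h(X)=\frac12\int_0^\infty\!\!\int\tr\big[(\phi^X_s+s)^{-1}-(f^\circ+s)^{-1}\big]\,ds.\label{gap}
\end{align}

\begin{proposition}\label{prop:rigid}
If $\phi_s^X=f^\circ$ for almost every $s$, then $X^\circ$ is Gaussian and independent of $\Pi$.
\end{proposition}

\section{Main Results}\label{sec:main}

We first prove the inequality for Fisher information. Integrating it over the noise level then gives the results for entropy.

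\subsection{Fisher Information under Convolution}

\begin{theorem}\label{thm:stam}
Let $X^{(1)},\dots,X^{(n)}$ be independent fields with sum $S$. If $a_1,\dots,a_n,c>0$ satisfy $\sum_ia_i^2\le c^2$, then
\begin{align}
\phi_c^S\succeq\sum_{i=1}^n\phi_{a_i}^{X^{(i)}}.\label{stam}
\end{align}
The same holds for independent square-integrable random vectors in $\RR^d$.
\end{theorem}

The case $n=1$ says that $\phi_s^X$ is nondecreasing in $s$, a form of the inequality behind the concavity of entropy power \cite{dembo}. For IID summands, apply \eqref{stam} to $X^{(i)}/\sqrt n$ with $a_i=s/\sqrt n$. The scaling rule gives
\begin{align}
\phi_s^{Z_n}\succeq\phi^X_{\sqrt n\,s}.\label{speed}
\end{align}

\begin{remark}
The factor $\sqrt n$ in \eqref{speed} cannot be increased, even on the line. Let $X$ be a bounded random variable with mean $0$, variance $1$ and $\mu=\EE X^3\ne0$. The expansion of the minimum mean square error in \cite{gwsv} gives $\phi_s^X=1-\mu^2/(2s^2)+O(s^{-3})$ as $s\to\infty$, and the third moment of $Z_n$ is $\mu/\sqrt n$.
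\end{remark}

Projecting the score onto additive functions and expanding in Hermite polynomials are familiar devices \cite{brown,barron,cs,jb}. Here we compare the sum with noisy summands whose noises are \emph{correlated}. The first chaos of the shared noise is then counted more than once, but this excess can be computed exactly. The condition $\sum a_i^2\le c^2$ ensures that no higher chaos is overcounted.

\begin{proof}[Proof of Theorem \ref{thm:stam}]
Put $r_i=a_i/c$, so that $\sum r_i^2\le1$. With independent white noises $G,G_1',\dots,G_n'$, define
\[
G_i=\sqrt{r_i}\,G+\sqrt{1-r_i}\,G_i',\qquad Y=S+\sqrt c\,G,\qquad Y_i=X^{(i)}+\sqrt{a_i}\,G_i.
\]
Let $\rho,\rho_i$ be the scores of $Y,Y_i$, and let $\mathbf J,\mathbf J_i$ be their Fisher operators. Fix $\xi\in\ell^2$ and set
\[
F=\rho(\xi),\qquad F_i=\EE[F|X^{(i)},G_i].
\]
We bound $\sum\EE F_i^2$ from both sides.

The noise $\sqrt c\,G-\sqrt{a_i}\,G_i$ is independent of $G_i$. Thus $Y-Y_i$ is independent of $(X^{(i)},G_i)$, and $F_i$ is a function of $Y_i$. By \eqref{ibp}, for every $\eta\in\ell^2$,
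\[
\EE[F_i\rho_i(\eta)]=a_i^{-1/2}\EE[FG_i(\eta)]=c^{-1/2}\EE[FG(\eta)]=\langle\eta,\mathbf J\xi\rangle .
\]
Hence $\EE F_i^2\ge2\langle\eta,\mathbf J\xi\rangle-\langle\eta,\mathbf J_i\eta\rangle$. Choosing $\eta=(\mathbf J_i+\varepsilon)^{-1}\mathbf J\xi$ with $\varepsilon>0$ gives
\begin{align}
\EE F_i^2\ge\langle\mathbf J\xi,(\mathbf J_i+\varepsilon)^{-1}\mathbf J\xi\rangle.\label{lower}
\end{align}

For the upper bound, let $F_0=\EE[F|G]$ and $A_i=\EE[F|X^{(i)},G]-F_0$. Given $G$, the $A_i$ are independent and centered. Bessel's inequality therefore yields
\begin{align}
\EE F_0^2+\sum_i\EE A_i^2\le\EE F^2.\label{bessel}
\end{align}
The variable $F_0$ is centered, and by \eqref{ibp} its component in the first Wiener chaos is $L=\sqrt c\,G(\mathbf J\xi)$. Write $F_0=L+Q$. By Mehler's formula, conditioning on $G_i$ multiplies the squared norm of the $m$th chaos component by $r_i^m$. Also,
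\[
F_i=\EE[F_0|G_i]+\EE[A_i|X^{(i)},G_i],
\]
and the two terms are orthogonal because $\EE[A_i|G_i]=0$. It follows that
\[
\EE F_i^2\le r_i\,\EE L^2+r_i^2\,\EE Q^2+\EE A_i^2.
\]
Sum over $i$, and use $\sum r_i^2\le1$ and \eqref{bessel}:
\[
\sum_i\EE F_i^2\le\EE F^2+\Big(\sum_ir_i-1\Big)\EE L^2=\langle\xi,\mathbf J\xi\rangle+\Big(\sum_ia_i-c\Big)|\mathbf J\xi|^2.
\]
Together with \eqref{lower}, this proves
\[
\sum_i\mathbf J(\mathbf J_i+\varepsilon)^{-1}\mathbf J\preceq\mathbf J+\Big(\sum_ia_i-c\Big)\mathbf J^2.
\]

Both sides are bounded convolution operators, so the same inequality holds for their symbols. The symbols of $\mathbf J$ and $\mathbf J_i$ are invertible by Proposition \ref{prop:basic}. Multiply on the left and right by the inverse symbol of $\mathbf J$, and let $\varepsilon\to0$. This gives \eqref{stam}. For random vectors, the last step is applied to the matrices themselves.
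\end{proof}

\subsection{Entropy Production and the Cases of Equality}

\begin{theorem}\label{thm:equality}
Let $X,Y$ be independent fields with finite entropy rates. Then $N(X+Y)=N(X)+N(Y)$ if and only if
\begin{align}
X=\Gamma+D,\qquad Y=\Gamma'+D',
\end{align}
where $\Gamma,\Gamma'$ are Gaussian fields with proportional spectral densities, and $D,D'$ are fields of zero entropy. In that case $\Gamma=X^\circ$, $\Gamma'=Y^\circ$, and the four fields are independent.
\end{theorem}

\begin{proof}
Suppose that such a decomposition exists. Then $X^\circ=\Gamma$ and $Y^\circ=\Gamma'$, and these are independent by Proposition \ref{prop:pinsker}(iii). By Proposition \ref{prop:pinsker}(i), the three entropy rates are those of $\Gamma$, $\Gamma'$ and $\Gamma+\Gamma'$. So equality holds.

For the converse, put $U=X/\sqrt{N(X)}$ and $V=Y/\sqrt{N(Y)}$, and define
\[
\lambda=\frac{N(X)}{N(X)+N(Y)},\qquad W=\sqrt\lambda\,U+\sqrt{1-\lambda}\,V.
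\]
The hypothesis says that $\bar h(W)=\bar h(U)=\bar h(V)$. Let
\[
\kappa=(\lambda^2+(1-\lambda)^2)^{-1/2}>1,\qquad\psi_s=\lambda\phi_s^U+(1-\lambda)\phi_s^V.
\]
Theorem \ref{thm:stam} with $a_1=\lambda\kappa s$, $a_2=(1-\lambda)\kappa s$ and $c=s$ gives $\phi_s^W\succeq\psi_{\kappa s}\succeq\psi_s$. The map $A\mapsto\tr A^{-1}$ is strictly decreasing and strictly convex on positive definite matrices. Therefore
\begin{align}
\bar J_s(W)\le\int\tr(\psi_{\kappa s}+s)^{-1}\le\int\tr(\psi_s+s)^{-1}\le\lambda\bar J_s(U)+(1-\lambda)\bar J_s(V).
\end{align}
By \eqref{debruijn}, the two ends agree for almost every $s$. For such $s$, we have $\psi_{\kappa s}=\psi_s$ and $\phi_s^U=\phi_s^V$.

For almost every $s$, these identities hold at all the points $\kappa^ms$, $m\ge0$. Letting $m\to\infty$ and using Proposition \ref{prop:pinsker}(ii), we obtain
\[
\phi_s^U=\phi_s^V=f_U^\circ=f_V^\circ.
\]
Proposition \ref{prop:rigid} now gives the decomposition, with $D=\EE[X|\Pi]$ and $D'=\EE[Y|\Pi]$, and the independence.
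\end{proof}

\begin{example}[A chirp in white noise]
Let $\alpha$ be irrational, let $\beta,\omega$ be independent and uniform on $[0,1]$, and set
\[
X_u=\sqrt2\cos\big(2\pi(\alpha u^2+\beta u+\omega)\big)+G_u,\qquad u\in\ZZ.
\]
Then $\bar h(Z_n)=\frac12\log(2\pi e)$ for every $n$, although $Z_n$ converges weakly to a white noise of entropy rate $\frac12\log(4\pi e)$.
\end{example}

Indeed, the first term is an uncorrelated sequence of unit variance. It is generated by a skew shift of the two-dimensional torus, which has zero entropy, so $X^\circ=G$. All finite-dimensional densities of $X$ are $c$-regular in the sense of \cite{courtade}, with $c$ independent of the dimension. Thus regularity and moment bounds alone cannot give an entropy jump proportional to the dimension.

\subsection{Limits of Entropy and Fisher Information}

The sequence $\bar h(Z_n)$ is nondecreasing by the theorem of Artstein, Ball, Barthe and Naor \cite{abbn}. We now identify its limit, extending the theorems of Barron \cite{barron} and Johnson and Barron \cite{jb} to rates.

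\begin{theorem}\label{thm:clt}
Let $X$ be any field.
\begin{enumerate}
\item[(i)] If $\bar h(Z_m)>-\infty$ for some $m$, then $\bar h(Z_n)\to\Sz(f^\circ)$.
\item[(ii)] If $\bar J(Z_m)<\infty$ for some $m$, then $\bar J(Z_n)\to\int\tr(f^\circ)^{-1}$.
\end{enumerate}
When $\bar h(X)>-\infty$, we have for every $n$
\begin{align}
0\le\Sz(f^\circ)-\bar h(Z_n)\le\frac12\int_0^\infty\!\!\int\tr\big[(\phi^X_{\sqrt n\,s}+s)^{-1}-(f^\circ+s)^{-1}\big]\,ds.\label{rate}
\end{align}
\end{theorem}

\begin{remark}
The limit in (i) equals the Gaussian value $\Sz(f)$ exactly when $\EE[X|\Pi]$ has singular spectral measure. If $X$ has a spectral density, this means that $\EE[X|\Pi]=0$. The speed given by \eqref{rate} depends on how fast $\phi_s^X$ approaches $f^\circ$, and we claim no rate uniform over fields.
\end{remark}

\begin{proof}
Adding an independent field does not decrease $\bar h$ or increase $\bar J$. Comparing $n$ with $m\lfloor n/m\rfloor$ and $m\lceil n/m\rceil$, we see that it suffices to prove convergence along multiples of $m$. Replacing $X$ by $Z_m$, we may take $m=1$.

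(i) Inequality \eqref{rate} follows from \eqref{gap}, applied to $Z_n$, and \eqref{speed}. Its integrand is nonnegative and is dominated by the integrand for $n=1$, which is integrable by \eqref{gap}. It tends to zero by Proposition \ref{prop:pinsker}(ii). Dominated convergence proves (i).

(ii) Since $\phi_s^{Z_n}\preceq f^\circ$, we have $\bar J(Z_n)\ge\int\tr(f^\circ)^{-1}$. In particular, $f^\circ$ is invertible. For the upper bound, we apply (i) to $X$ together with its score.

Work on the system generated by $X$, and let $\rho^s$ be the score of $X+\sqrt s\,G$. The variables $\rho_0^s$ are bounded in $L^2$. Let $R_0$ be a weak limit of $\EE[\rho^s_0|X]$ along a sequence $s\to0$ for which Proposition \ref{prop:pinsker}(i) holds, and let $R$ be the resulting field. Since $\EE[\rho^s_0|\Pi]=0$, we have $R=R^\circ$. Hence $R$ has a spectral density $g$.

Let $F$ be a smooth function of finitely many sites, bounded along with its derivatives. Gaussian integration by parts gives $\EE[\rho_0^sF(X+\sqrt s\,G)]=\EE\nabla_0F(X+\sqrt s\,G)$, where $\nabla_0$ is the gradient at the origin of $\ZZ^k$. In the limit,
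\begin{align}
\EE[R_0F(X)]=\EE\nabla_0F(X).\label{score}
\end{align}
By truncation, $\EE[R_uX_v^\top]=\delta_{uv}\mathrm I$. The same holds with $X^\circ$ in place of $X$, since $R=R^\circ$.

Let $(Z_n,R^{n})$ be the normalized sum of $n$ copies of $(X,R)$. Applying \eqref{score} to each copy shows that the score of $Z_n+\sqrt s\,G$ is $\EE[R^n|Z_n+\sqrt s\,G]$. Consequently,
\begin{align}
\bar J(Z_n)\le\EE\big|\EE[R_0^n|Z_n]\big|^2=\int\tr g-e_n,\qquad e_n:=\EE\big|R^n_0-\EE[R_0^n|Z_n]\big|^2.\label{en}
\end{align}

For $t>0$, consider the $\RR^{2d}$-valued field $V=(X,R+\sqrt t\,G)$. Its entropy rate is at least $\bar h(X)+\frac d2\log(2\pi et)$, which is finite by \eqref{debruijn}. The field $V^\circ$ has spectral density
\[
\begin{pmatrix}f^\circ&\mathrm I\\ \mathrm I&g+t\end{pmatrix}.
\]
Put $q=g-(f^\circ)^{-1}\succeq0$. Part (i), applied to $V$ and to $X$, gives
\[
\bar h(Z_n,R^n+\sqrt t\,G)-\bar h(Z_n)\longrightarrow\Sz(t+q).
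\]
The left side is $\lim_\Lambda|\Lambda|^{-1}h(R^n_\Lambda+\sqrt t\,G_\Lambda\,|\,Z_{n,\Lambda})$. By the Gaussian bound on entropy and martingale convergence, it is at most $\frac d2\log(2\pi et)+e_n/(2t)$. Thus
\[
\liminf_ne_n\ge t\int\log\det(1+q/t).
\]
As $t\to\infty$, the right side increases to $\int\tr q$. Substituting in \eqref{en} proves (ii).
\end{proof}

\subsection{Beyond densities}

Two consequences of Theorem \ref{thm:clt} apply even when $\bar h(Z_n)=-\infty$ for all $n$. The first concerns the quadratic version of Ornstein's distance \cite{gns},
\[
\overline W_2(X,Y)^2=\lim_\Lambda|\Lambda|^{-1}W_2(X_\Lambda,Y_\Lambda)^2,
\]
where $W_2$ is the quadratic Wasserstein distance.

\begin{theorem}\label{thm:ornstein}
For every field $X$, the sums $Z_n^\circ$ converge in $\overline W_2$ to the Gaussian field with spectral density $f^\circ$. If $X$ has a spectral density $f$, then $Z_n$ converges in $\overline W_2$ to the Gaussian field with spectral density $f$ if and only if $\EE[X|\Pi]=0$.
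\end{theorem}

\begin{proof}
Fix $s>0$. Let $U=Z_n^\circ+\sqrt s\,G$, and let $\Gamma$ be Gaussian with spectral density $f^\circ+s$. The vectors $U_\Lambda$ and $\Gamma_\Lambda$ have a common covariance $K$. Talagrand's inequality \cite{talagrand} provides a coupling for which
\[
\EE|K^{-1/2}(U_\Lambda-\Gamma_\Lambda)|^2\le2\big(h(\Gamma_\Lambda)-h(U_\Lambda)\big).
\]
Splitting the spectrum of $K$ at a level $2L$ gives
\[
\EE|U_\Lambda-\Gamma_\Lambda|^2\le4L\big(h(\Gamma_\Lambda)-h(U_\Lambda)\big)+8\tr(K-L)_+.
\]
We have $K-L\preceq K'$, where $K'\succeq0$ is the Toeplitz matrix with symbol $(f^\circ+s-L)_+$. Hence $\tr(K-L)_+\le\tr K'$, and
\[
\overline W_2(U,\Gamma)^2\le4L\big(\Sz(f^\circ+s)-\bar h(U)\big)+8\int\tr(f^\circ+s-L)_+.
\]
Let $n\to\infty$, using Theorem \ref{thm:clt} for $X^\circ+\sqrt s\,G$, and then let $L\to\infty$. Removing the noise from both fields costs at most $2\sqrt{ds}$, and $s$ is arbitrary. This proves the first claim and the ``if'' part of the second.

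For ``only if'', we use continuity of smoothed entropy, in the spirit of \cite{pw}. Let $A,B$ be optimally coupled vectors in $\RR^M$, and let $\Psi=-\log p_{A+G}$. Then $\nabla^2\Psi\preceq\mathrm I$ and $\EE|\nabla\Psi(A+G)|^2\le M$. Therefore
\[
h(B+G)\le\EE\Psi(B+G)\le h(A+G)+\sqrt M\,W_2(A,B)+\tfrac12W_2(A,B)^2.
\]
Convergence of $Z_n$ thus implies $\Sz(f+1)\le\lim_n\bar h(Z_n+G)=\Sz(f^\circ+1)$. Since $f^\circ\preceq f$, it follows that $f^\circ=f$, and so $\EE[X|\Pi]=0$.
\end{proof}

The second consequence concerns the Kolmogorov--Sinai entropy $\bar H(X)=\lim_\Lambda|\Lambda|^{-1}H(X_\Lambda)$ of a discrete field. It applies to every stationary Gibbs measure on $\{0,1\}^{\ZZ^k}$ with a summable interaction, at every positive temperature. The use of Bernoulli parts follows the treatment of a single variable in \cite{gk}.

\begin{corollary}\label{cor:discrete}
Let $X$ be stationary, integer-valued and square integrable, and define $f^\circ$ after centering. Suppose that, with positive probability, the law of $X_0$ given all other sites charges two adjacent integers. Then $\Sz(f^\circ)$ is finite, and the sum $S_n$ of $n$ IID copies satisfies
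\[
\bar H(S_n)=\tfrac12\log n+\Sz(f^\circ)+o(1).
\]
\end{corollary}

\begin{proof}
Let $U$ be IID and uniform on $[-\frac12,\frac12]$. Then
\[
\bar H(S_n)=\bar h(S_n+U)\le\tfrac12\log n+\Sz\big(f^\circ+\tfrac1{12n}\big).
\]
For the lower bound, put $Y=S_n+U+\sqrt{ns}\,G$, so that
\[
\bar h(Y)-\bar H(S_n)=\lim_\Lambda|\Lambda|^{-1}I(G_\Lambda;Y_\Lambda).
\]
By the chain rule and independence, this is at most $I(G_0;Y_0|\mathcal R)$, for any $\sigma$-algebra $\mathcal R$ that is independent of $G_0$ and contains all variables at the other sites.

By hypothesis, after enlarging the space there is an event of probability $p>0$ such that, given this event and the other sites, $X_0$ is uniform on two adjacent integers. Let $\mathcal R$ also record, for each copy, whether this event occurs, and the value at the origin if it does not. Given $\mathcal R$, the variable $S_{n,0}$ is a translate of $\mathrm{Bin}(M,\frac12)$, where $M\sim\mathrm{Bin}(n,p)$. Hence
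\[
I(G_0;Y_0|\mathcal R)\le\EE\Big[\tfrac12\log\big(2\pi e(\tfrac M4+\tfrac1{12}+ns)\big)-H\big(\mathrm{Bin}(M,\tfrac12)\big)\Big]\longrightarrow\tfrac12\log(1+4s/p).
\]
Here we used $H(\mathrm{Bin}(m,\frac12))=\frac12\log(\pi em/2)+o(1)$ and the exponential concentration of $M/n$. Theorem \ref{thm:clt}, applied to $X+\sqrt s\,G$, now gives
\[
\liminf_n\big(\bar H(S_n)-\tfrac12\log n\big)\ge\Sz(f^\circ+s)-\tfrac12\log(1+4s/p).
\]
Comparison with the upper bound shows that $\Sz(f^\circ)$ is finite. Letting $s\to0$ completes the proof.
\end{proof}

Some arithmetic hypothesis is needed in Corollary \ref{cor:discrete}. If $X_u=2B_u+B_{u-1}$ with IID fair bits $B_u$, the formula is too large by $\log2$. We do not determine the correction for a general integer-valued field.

\section{Equality in the Log Sobolev Inequality}\label{sec:lsi}

The deficit in the Gaussian logarithmic Sobolev inequality dominates the entropy jump \cite{courtade}, and its small values are linked to Gaussian mixtures \cite{els}. For a field with $\bar J(X)<\infty$, the deficit per site is
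\begin{align}
\bar\delta_{\mathsf{LSI}}(X)=\tfrac12\big(\bar J(X)-d\big)+\bar h(X)-\tfrac d2\log(2\pi e).
\end{align}
Its zeros can be described exactly.

\begin{theorem}
We have $\bar\delta_{\mathsf{LSI}}(X)=0$ if and only if $X$ is the sum of a standard white noise and an independent field of zero entropy.
\end{theorem}

\begin{proof}
Let $\phi_0$ be the decreasing limit of $\phi_s^X$ as $s\to0$. By monotone convergence, $\bar J(X)=\int\tr\phi_0^{-1}$. Formula \eqref{debruijn} then gives
\[
2\bar\delta_{\mathsf{LSI}}(X)=\int\big(\tr\phi_0^{-1}-d+\log\det\phi_0\big)+\int_0^\infty\!\!\int\tr\big[(\phi_0+s)^{-1}-(\phi^X_s+s)^{-1}\big]\,ds.
\]
Both terms are nonnegative. They vanish together exactly when $\phi_s^X=\mathrm I$ for almost every $s$. By Propositions \ref{prop:pinsker} and \ref{prop:rigid}, this holds if and only if $X^\circ$ is a standard white noise, which is then independent of $\Pi$.
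\end{proof}

In finite dimension the extremizers are the translates of the standard Gaussian \cite{carlen}. In infinite volume, the translation may be any field of zero entropy.

\section*{Appendix: Proofs of Propositions \ref{prop:basic}, \ref{prop:pinsker} and \ref{prop:rigid}}

Write $Y^s=X+\sqrt s\,G$ and $\mmse(s)=\EE|X_0-\EE[X_0|Y^s]|^2$. Any fixed neighborhood of the origin is contained in $\Lambda-u$ for all but $o(|\Lambda|)$ sites $u\in\Lambda$. Stationarity and martingale convergence therefore give
\begin{align}
|\Lambda|^{-1}\,\EE\big|X_\Lambda-\EE[X_\Lambda|Y^s_\Lambda]\big|^2\longrightarrow\mmse(s).\label{local}
\end{align}
We use the identity of Guo, Shamai and Verd\'u \cite{gsv}: for a square-integrable random vector $A$,
\begin{align}
I(A;A+\sqrt s\,G)=\frac12\int_s^\infty\EE\big|A-\EE[A|A+\sqrt t\,G]\big|^2\,\frac{dt}{t^2}.\label{immse}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
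By \eqref{ibp}, $\EE[\rho_u(Y^s_v)^\top]=\delta_{uv}\mathrm I$. The absolutely continuous part of the joint spectral measure of $(\rho,Y^s)$ thus has density
\begin{align}
\begin{pmatrix}j_s&\mathrm I\\ \mathrm I&f+s\end{pmatrix}\succeq0.\label{joint}
\end{align}
Hence $(f+s)^{-1}\preceq j_s\preceq1/s$, which is the first claim. If $X$ is Gaussian with a spectral density, $\rho$ is obtained from $Y^s$ by the linear filter $(f+s)^{-1}$. In that case $j_s=(f+s)^{-1}$.

The error $X-\EE[X|Y^s]=s\rho-\sqrt s\,G$ has spectral density $s-s^2j_s=s\phi_s^X(\phi_s^X+s)^{-1}$. Therefore
\begin{align}
\mmse(s)=ds-s^2\bar J_s(X)\le\int\tr\phi_s^X.\label{mmse}
\end{align}
The same identity in a cube, together with \eqref{local}, gives $\bar J_s(X)=\lim_\Lambda|\Lambda|^{-1}J(Y^s_\Lambda)$. By superadditivity \cite{carlen}, such limits are suprema over $\Lambda$. Since $J(X_\Lambda)=\sup_sJ(Y_\Lambda^s)$, exchanging suprema proves the formula for $\bar J(X)$.

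By \eqref{local}, \eqref{immse}, \eqref{mmse} and dominated convergence,
\[
\bar h(Y^s)=\frac d2\log\big(2\pi e(1+s)\big)+\frac12\int_s^\infty\Big(\frac d{1+t}-\bar J_t(X)\Big)dt.
\]
Entropy rates are infima over $\Lambda$, by subadditivity. Also $h(Y^s_\Lambda)\downarrow h(X_\Lambda)$ as $s\to0$, by lower semicontinuity of relative entropy. Exchanging infima gives $\bar h(Y^s)\downarrow\bar h(X)$, which proves \eqref{debruijn}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pinsker}]
Let $P$ be a finite $\Pi$-measurable partition. Since $P^\Lambda$ and $Y^s_\Lambda$ are independent given $X_\Lambda$,
\[
0\le I(X_\Lambda;Y^s_\Lambda)-I(X_\Lambda;Y^s_\Lambda|P^\Lambda)=I(P^\Lambda;Y^s_\Lambda)\le H(P^\Lambda)=o(|\Lambda|).
\]
Apply \eqref{immse} and \eqref{local} with and without the conditioning. We find that, for almost every $s$, observing all translates of $P$ in addition to $Y^s$ does not reduce the mean square error.

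Let $P$ increase to $\Pi$ along a sequence. Then $\EE[X|Y^s]=\EE[X|Y^s,\Pi]$ for almost every $s$. Equivalently, $\EE[G|Y^s]=\EE[G|Y^s,\Pi]$. The same argument applies to $X^\circ$. Together with $\Pi$, the fields $Y^s$ and $X^\circ+\sqrt s\,G$ generate the same $\sigma$-algebra. This and \eqref{debruijn} prove (i).

For integers $m$, realize $Y^m$ as $X+G^{(1)}+\dots+G^{(m)}$ with independent white noises. Put
\[
\mathcal F_m=\sigma(Y^m,Y^{m+1},\dots),\qquad\mathcal T=\bigcap_m\mathcal F_m.
\]
For a function of $X$, conditioning on $\mathcal F_m$ is the same as conditioning on $Y^m$. Reverse martingale convergence therefore gives $\mmse(m)\to\EE|X_0-\EE[X_0|\mathcal T]|^2$.

We claim that $\mathcal T\subset\Pi\cap\sigma(X)$ modulo null sets. An event $A\in\mathcal T$ is invariant under finite permutations of the noises. By the Hewitt--Savage law, applied with $X$ fixed, it agrees almost surely with an event in $\sigma(X)$. Hence $\mathbf 1_A=\EE[\mathbf 1_A|\mathcal F_m]=\EE[\mathbf 1_A|Y^m]$, so $A$ is also determined by $Y^m$. For $P=\{A,A^c\}$ and a centered cube $Q$,
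\begin{align*}
H(P^\Lambda)&\le I(X_{\Lambda+Q};Y^m_{\Lambda+Q})+|\Lambda|\,H(P|Y^m_Q)\\
&\le|\Lambda+Q|\,\frac{\EE|X_0|^2}{2m}+|\Lambda|\,H(P|Y_Q^m).
\end{align*}
Divide by $|\Lambda|$, and let $\Lambda$, then $Q$, then $m$ tend to infinity. This proves the claim.

For the moment, let $f^\circ$ denote only the absolutely continuous part of the spectrum of $X^\circ$. The effective spectrum is nondecreasing in $s$ by Theorem \ref{thm:stam}, whose proof used only Proposition \ref{prop:basic}. So (i) and Proposition \ref{prop:basic} give $\phi_s^X\preceq f^\circ$ for every $s$. By the claim and \eqref{mmse},
\[
\EE|X_0^\circ|^2\le\EE\big|X_0-\EE[X_0|\mathcal T]\big|^2\le\lim_m\int\tr\phi_m^X\le\int\tr f^\circ\le\EE|X_0^\circ|^2.
\]
All of these are therefore equalities. The last two prove (ii). The first shows that $\EE[X_0|\Pi]=\EE[X_0|\mathcal T]$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
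Choose $s$ for which both the hypothesis and Proposition \ref{prop:pinsker}(i) hold. Let $Y=X^\circ+\sqrt s\,G$. Its score $\rho$ has spectral density $(f^\circ+s)^{-1}$.

Fix a finitely supported $\xi$, and write $Y(\xi)=\sum_u\langle\xi_u,Y_u\rangle$ and $\sigma^2=\EE Y(\xi)^2$. Let $\eta_m\in\ell^2$ have Fourier transform $\mathbf 1_{\{\tr f^\circ\le m\}}(f^\circ+s)\hat\xi$. By \eqref{joint}, applied to $X^\circ$,
\[
\EE|Y(\xi)-\rho(\eta_m)|^2=\int_{\{\tr f^\circ>m\}}\langle\hat\xi,(f^\circ+s)\hat\xi\rangle\longrightarrow0,\qquad\langle\eta_m,\xi\rangle\longrightarrow\sigma^2.
\]
Let $B$ be bounded and $\Pi$-measurable, and put $\chi(t)=\EE[Be^{itY(\xi)}]$. Since $\rho=s^{-1/2}\EE[G|Y,\Pi]$, Gaussian integration by parts gives
\[
\EE\big[B\rho(\eta_m)e^{itY(\xi)}\big]=it\langle\eta_m,\xi\rangle\chi(t).
\]
In the limit, $\chi'(t)=-t\sigma^2\chi(t)$, so $\chi(t)=e^{-t^2\sigma^2/2}\,\EE B$. Dividing by the characteristic function of the noise shows that $X^\circ$ is Gaussian and independent of $\Pi$.
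\end{proof}

\begin{thebibliography}{99}
\bibitem{shannon} C. E. Shannon. A mathematical theory of communication. \emph{Bell Syst. Tech. J.} 27, 1948.
\bibitem{stam} A. J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Inform. Control} 2, 1959.
\bibitem{blachman} N. M. Blachman. The convolution inequality for entropy powers. \emph{IEEE Trans. Inform. Theory} 11, 1965.
\bibitem{barron} A. R. Barron. Entropy and the central limit theorem. \emph{Ann. Probab.} 14, 1986.
\bibitem{cs} E. A. Carlen and A. Soffer. Entropy production by block variable summation and central limit theorems. \emph{Comm. Math. Phys.} 140, 1991.
\bibitem{egk} N. El Fartass, L. Gavalakis and I. Kontoyiannis. $L^1$ stability of the entropy power inequality in $\RR^d$ without moment assumptions. arXiv:2611.27790, 2026.
\bibitem{bbn} K. Ball, F. Barthe and A. Naor. Entropy jumps in the presence of a spectral gap. \emph{Duke Math. J.} 119, 2003.
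\bibitem{jb} O. Johnson and A. Barron. Fisher information inequalities and the central limit theorem. \emph{Probab. Theory Related Fields} 129, 2004.
\bibitem{bn} K. Ball and V. H. Nguyen. Entropy jumps for isotropic log-concave random vectors and spectral gap. \emph{Studia Math.} 213, 2012.
\bibitem{cfp} T. A. Courtade, M. Fathi and A. Pananjady. Quantitative stability of the entropy power inequality. \emph{IEEE Trans. Inform. Theory} 64, 2018.
\bibitem{em} R. Eldan and D. Mikulincer. Stability of the Shannon--Stam inequality via the F\"ollmer process. \emph{Probab. Theory Related Fields} 177, 2020.
\bibitem{dimfree} A dimension-free bound for the entropic central limit theorem. arXiv:2612.22618, 2026.
\bibitem{emz} R. Eldan, D. Mikulincer and A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2020.
\bibitem{courtade} T. A. Courtade. Entropy jumps for radially symmetric random vectors. arXiv preprint, 2016.
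\bibitem{furst} H. Furstenberg. Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation. \emph{Math. Systems Theory} 1, 1967.
\bibitem{pp} M. S. Pinsker and V. V. Prelov. Information rates in stationary Gaussian channels in weak signal transmission. \emph{Probl. Peredachi Inf.} 30(4), 1994.
\bibitem{bjorklund} M. Bj\"orklund. Completely positive entropy and Fourier central limit theorems for stationary random measures. arXiv:2608.22342, 2026.
\bibitem{lmp} E. Lindenstrauss, D. Meiri and Y. Peres. Entropy of convolutions on the circle. \emph{Ann. of Math.} 149, 1999.
\bibitem{johnson} O. Johnson. Information inequalities and a dependent central limit theorem. arXiv:0810.0593.
\bibitem{kl} D. Kerr and H. Li. \emph{Ergodic Theory: Independence and Dichotomies}. Springer, 2016.
\bibitem{dembo} A. Dembo. Simple proof of the concavity of the entropy power with respect to added Gaussian noise. \emph{IEEE Trans. Inform. Theory} 35, 1989.
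\bibitem{gwsv} D. Guo, Y. Wu, S. Shamai and S. Verd\'u. Estimation in Gaussian noise: properties of the minimum mean-square error. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{brown} L. D. Brown. A proof of the central limit theorem motivated by the Cram\'er--Rao inequality. In \emph{Statistics and Probability: Essays in Honor of C. R. Rao}. North-Holland, 1982.
\bibitem{abbn} S. Artstein, K. Ball, F. Barthe and A. Naor. Solution of Shannon's problem on the monotonicity of entropy. \emph{J. Amer. Math. Soc.} 17, 2004.
\bibitem{gns} R. M. Gray, D. L. Neuhoff and P. C. Shields. A generalization of Ornstein's $\bar d$ distance with applications to information theory. \emph{Ann. Probab.} 3, 1975.
\bibitem{talagrand} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.
\bibitem{pw} Y. Polyanskiy and Y. Wu. Wasserstein continuity of entropy and outer bounds for interference channels. \emph{IEEE Trans. Inform. Theory} 62, 2016.
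\bibitem{gk} L. Gavalakis and I. Kontoyiannis. Entropy and the discrete central limit theorem. \emph{Stochastic Process. Appl.} 170, 2024.
\bibitem{els} R. Eldan, J. Lehec and Y. Shenfeld. Stability of the logarithmic Sobolev inequality via the F\"ollmer process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.
\bibitem{carlen} E. A. Carlen. Superadditivity of Fisher's information and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 101, 1991.
\bibitem{gsv} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\end{thebibliography}

\end{document}
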